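\documentclass[paper=a4,fontsize=10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Det}{\mathcal{D}}

\begin{document}

\title{\normalfont\Large The thresholds for L\'evy's determinism and for local nondeterminism of the $L^2$-indexed fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\'evy discovered that Brownian motion indexed by an infinite-dimensional Hilbert space is determined by its values on any ball. In finite dimension, the same process is strongly locally nondeterministic. We locate the transition, for every fractional index. A closed set on which the isonormal process is bounded determines the fractional Brownian motion at no other point. Any other bounded closed set determines it on the whole space after a generic Lipschitz perturbation; if the set is convex, it determines it on its closed affine hull without perturbation. Strong local nondeterminism holds on every doubling set, with a constant of optimal order, and generically fails on every other bounded set. We deduce the sharp range of the small deviations under polynomial metric entropy.
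\end{abstract}

\section{Introduction and motivations}

Since the work of Berman \cite{Berman73} and Pitt \cite{Pitt} in the 1970's, the fine study of Gaussian fields has rested on lower bounds for prediction errors. Pitt proved that a fractional Brownian motion (fBm) on $\R^n$, observed outside a ball, keeps at the centre a conditional variance comparable to that of an increment across the ball. This \emph{strong local nondeterminism} (SLND) leads to small ball estimates, Chung laws and exact Hausdorff measures \cite{Monrad,Talagrand95}. It is usually proved by harmonic analysis, one homogeneous space at a time; see \cite{LanXiao} for the sphere.

Richard \cite{Richard} proposed to treat L\'evy, multiparameter and set-indexed fBm together, as restrictions of one process indexed by $L^2=L^2(T,m)$. For $h\in(0,1/2)$, it is the centred Gaussian process $\BB$ with covariance
\begin{equation}\label{eq:cov}
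k(x,y)=\tfrac12\big(\|x\|^{p}+\|y\|^{p}-\|x-y\|^{p}\big),\qquad p=4h\in(0,2).
\end{equation}
One aim was a single SLND property, and a single small ball estimate in terms of metric entropy, valid for all indexing collections.

This programme meets an obstacle found by L\'evy \cite{Levy}. For $p=1$ and in infinite dimension, the values of $\BB$ on any ball determine it everywhere; see also \cite{Berman69,BDC,Cartier}. So Lemma 4.5 of \cite{Richard}, which asserts SLND on all of $L^2$, cannot hold. (The cosine transform used in its proof vanishes on all linear functionals, by parity.) The indexing collections of interest are compact but infinite-dimensional, and neither Pitt's theorem nor L\'evy's applies to them. This raises two questions: \emph{a)} how large must a set be to determine $\BB$ outside itself? \emph{b)} on which sets does SLND hold? We know of no earlier general criterion for either.

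\vspace{0.2cm}

We answer both, and the answers do not depend on $h$. Let $W$ be the isonormal process on $L^2$, which is the case $h=1/2$ of (\ref{eq:cov}). Following Dudley \cite{Dudley}, a set $K$ is \emph{Gaussian bounded} (GB) if $w(K)=\EE\sup_KW$ is finite. For a bounded closed set $K$, we prove the following.
\begin{itemize}
\item If $K$ is GB, it determines $\BB$ at no point outside $K$ (Corollary \ref{cor:GB}).
\item If $K$ is not GB and is convex, it determines $\BB$ on its whole closed affine hull (Theorem \ref{th:convex}).
\item If $K$ is not GB, a generic Lipschitz perturbation of $K$ determines $\BB$ on all of $L^2$ (Theorem \ref{th:generic}).
\item SLND holds on every bi-Lipschitz copy of $K$ if and only if $K$ is doubling (Theorem \ref{th:SLND}).
\end{itemize}
For instance, a compact ellipsoid with semi-axes $a_n>0$ determines no point outside itself if $\sum a_n^2<\infty$, and determines the whole field otherwise.

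The second section gives a lower bound on the prediction error from an arbitrary set. It combines two known ideas: the invariance of fBm under inversion, which goes back to L\'evy for $p=1$, and the projection argument used for energy integrals by Carando, Galicer and Pinasco \cite{CGP}, after \cite{AS,HNW}.

The third section contains the converse results and is the main part of the paper. We decompose $\BB$ into analytic fields, one for each frequency, and show that a non-GB set is rich enough to separate the frequencies. Such a set contains trees of the kind found in the theory of majorizing measures \cite{Talagrand87}. Each level of a tree allows one step of quasi-analytic continuation in the manner of Bernstein and Beurling (see \cite{Koosis}). The length of the step is proportional to the contribution of that level to the chaining sum, so the continuation goes arbitrarily far when $w(K)=\infty$.

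The fourth section deals with SLND and small deviations. The upper bound of \cite[Theorem 4.6]{Richard} turns out to be true on doubling sets and false in general, and we find the optimal correction under polynomial entropy. Examples are given in the fifth section, and three technical proofs are placed in appendices.

\section{Prediction of the $L^2$-indexed fractional Brownian motion}

Throughout, $L^2$ is real, separable and infinite-dimensional, and $B(x,r)$ is an open ball. The constants $c,C>0$ depend only on $p$ unless stated otherwise. Expected suprema are taken through finite subsets. We use Gaussian concentration, Dudley's entropy bound, Sudakov's minoration and the Sudakov--Fernique comparison in their standard forms \cite{LT}.

\begin{definition}
The prediction error at $x$ from $K\subset L^2$ is
\[
V(x|K)=\inf\Big\{\EE\Big(\BB_x-\sum_i a_i\BB_{y_i}\Big)^2:\ y_i\in K,\ \sum_i a_i=1\Big\},
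\]
where sums are finite. The set determined by $K$ is $\Det(K)=\{x:V(x|K)=0\}$. We say that SLND holds on $K$ if, for some $c_K>0$,
\[
V\big(x\,|\,K\setminus B(x,r)\big)\ge c_Kr^p\qquad\text{for all }x\in K,\ r>0.
\]
\end{definition}

The constraint $\sum a_i=1$ makes $V$ invariant under isometries, and $V$ is homogeneous of degree $p$. Since $\BB_0=0$, the usual conditional variance ${\rm Var}(\BB_x\,|\,\BB_y,\,y\in K)$ equals $V(x|K\cup\{0\})$.

The set $\Det(K)$ is closed and lies in the closed affine hull of $K$. Indeed, if $x'$ is the reflection of $x$ in this hull, every predictor has the same error at $x$ and at $x'$. Hence $V(x|K)=0$ forces $\BB_x=\BB_{x'}$, and so $x=x'$.

\subsection{A lower bound}

Let $\gamma_p$ be the $p$-th absolute moment of a standard normal variable. Let $\kappa_p=V(0\,|\,\R\setminus(-1,1))$ be the prediction error of the one-parameter fBm. It is positive by \cite[Lemma 7.1]{Pitt}.

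\begin{theorem}\label{th:lower}
For every nonempty $K\subset L^2$ and every $x\notin K$,
\begin{equation}\label{eq:lower}
V(x|K)\ \ge\ \kappa_p\gamma_p\left(\EE\sup_{y\in K}\frac{|W(y-x)|^p}{\|y-x\|^{2p}}\right)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
We may take $x=0$. Put $y^*=y/\|y\|^2$ and $K^*=\{y^*:y\in K\}$. Since $\|y^*-z^*\|=\|y-z\|/(\|y\|\,\|z\|)$, we have $k(y,z)=\|y\|^p\|z\|^pk(y^*,z^*)$. For finitely many reals $b_i$ and points $u_i$, let
\[
P(b,u)=\sum_ib_i\|u_i\|^p,\qquad Q(b,u)=\sum_{i,j}b_ib_j\,k(u_i,u_j).
\]
The substitution $b_i=a_i\|y_i\|^p$, $u_i=y_i^*$ gives
\begin{equation}\label{eq:inv}
V(0|K)=\inf\{Q(b,u):\ u_i\in K^*,\ P(b,u)=1\}.
\end{equation}
In dimension one, (\ref{eq:inv}) and scaling show that for all reals $s_i$,
\[
\kappa_p^{1/2}\,|P(b,s)|\le\max_i|s_i|^{p/2}\,Q(b,s)^{1/2}.
\]
Apply this to $s_i=W(u_i)$. We have $\EE P(b,s)=\gamma_pP(b,u)$ and $\EE Q(b,s)=\gamma_pQ(b,u)$. The Cauchy--Schwarz inequality therefore yields
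\[
\kappa_p\gamma_p\,P(b,u)^2\le Q(b,u)\ \EE\max_i|W(u_i)|^p,
\]
and (\ref{eq:inv}) concludes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $M_p(A)$ be the supremum of $\iint\|u-v\|^p\dd\mu\dd\mu$ over signed measures $\mu$ of mass one on $A$. For $\mu=\sum b_i\delta_{u_i}+(1-\sum b_i)\delta_0$ this energy is $2P-2Q$, so (\ref{eq:inv}) reads $V(0|K)=1/(2M_p(K^*\cup\{0\}))$. By \cite[Corollary 2.2]{CGP}, the unit ball of $\R^n$ has $M_p=M_p([-1,1])\,\EE|G|^p/\gamma_p$, with $G$ standard Gaussian in $\R^n$. Thus (\ref{eq:lower}) is an equality for $x=0$ and $K=\R^n\setminus B(0,1)$, and both sides are of order $n^{-p/2}$.
\end{remark}

\begin{corollary}\label{cor:GB}
If $x$ is at distance $r>0$ from $K$, then $V(x|K)\ge c\,r^{2p}\,(r+w(K))^{-p}$. In particular, $\Det(K)=K$ for every closed GB set $K$.
\end{corollary}

\begin{proof}
The diameter of $K$ is at most $Cw(K)$. By concentration, $\sup_K|W(y-x)|$ has $L^2(\PP)$-norm at most $C(r+w(K))$. Now apply (\ref{eq:lower}).
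\end{proof}

\subsection{Decomposition into frequencies}

We use Schoenberg's representation of $\|x\|^p$ as a mixture of Gaussian kernels \cite{Schoenberg}; a related spectral representation appears in \cite{Richard2}. Let $\nu({\rm d}\sigma)$ be the multiple of $\sigma^{-1-p}{\rm d}\sigma$ on $(0,\infty)$ such that $\int2(1-e^{-\sigma^2/2})\dd\nu=1$. Let $\mathcal E$ be the complex space $L^2(\nu\otimes\PP)$, and write $\Xi_x=e^{i\sigma W(x)}$. The vectors $\Xi_x-1\in\mathcal E$ have Gram kernel $k$. To $\Phi\in\mathcal E$ we associate
\[
F_\sigma(x)=\EE[\Phi(\sigma)\,\Xi_x],\qquad F(x)=\int\big(F_\sigma(x)-F_\sigma(0)\big)\,\nu({\rm d}\sigma).
\]
For almost every $\sigma$, the function $F_\sigma$ is continuous on $L^2$ and analytic along every line. Hilbert space duality gives
\begin{equation}\label{eq:dual}
V(x|K)^{1/2}=\sup\big\{|F(x)-\zeta|:\ \|\Phi\|\le1,\ \zeta\in\mathbb C,\ F=\zeta\text{ on }K\big\}.
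\end{equation}

The next lemma says that $F_\sigma$ decays in $\sigma$ at most points of a spread-out measure.

\begin{lemma}\label{lem:Schur}
Let $\pi$ be a probability measure on $L^2$ with bounded support, and put
\[
q_\sigma(x)=\int e^{-\sigma^2\|x-y\|^2/2}\,\pi({\rm d}y),\qquad I(x)=\Big(\int\frac{|F_\sigma(x)|^2}{q_\sigma(x)}\dd\nu\Big)^{1/2}.
\]
Then $\int I^2\dd\pi\le\|\Phi\|^2$. Moreover, for every $s\ge1$,
\begin{equation}\label{eq:tail}
\int(1\wedge\sigma^2)|F_\sigma(x)|\dd\nu\le CI(x),\qquad\int_s^\infty|F_\sigma(x)|\dd\nu\le CI(x)\,q_s(x)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For bounded $g$, the Cauchy--Schwarz inequality and $2|g(x)g(y)|\le|g(x)|^2+|g(y)|^2$ give
\[
\Big|\int gF_\sigma\dd\pi\Big|^2\le\EE|\Phi(\sigma)|^2\iint|g(x)g(y)|\,e^{-\sigma^2\|x-y\|^2/2}\dd\pi\dd\pi\le\EE|\Phi(\sigma)|^2\int|g|^2q_\sigma\dd\pi.
\]
Take $g=\overline{F_\sigma}/q_\sigma$, simplify, and integrate in $\sigma$. The bounds (\ref{eq:tail}) follow from the Cauchy--Schwarz inequality, because $q_\sigma(x)\le1$ is nonincreasing in $\sigma$.
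\end{proof}

\section{Determinism on sets that are not Gaussian bounded}

\subsection{Trees and propagation of smallness}

By a \emph{tree in $K$} we mean a finite rooted tree whose vertices are placed at points of $K$, repetitions allowed, with the following property. Each vertex $v$ other than a leaf has a scale $\ell_v\in(0,1]$ and $N_v\ge1$ children. The children lie within distance $\ell_v$ of $v$, at mutual distances at least $\ell_v/4$. The scale is divided by $16$ at each generation. We put $n_v=\frac14\log N_v$.

All descendants of a child of $v$ lie within $\ell_v/15$ of that child. Therefore
\begin{equation}\label{eq:sep}
\text{the subtrees of two children of $v$ have convex hulls at distance at least }7\ell_v/60.
\end{equation}

The two lemmas below are proved in Appendices \ref{app:tree} and \ref{app:prop}.

\begin{lemma}\label{lem:tree}
For every $M\ge1$ there is $M'$ such that each set $K$ with diameter at most $1$ and $w(K)\ge M'$ contains a tree of the following kind. Its leaves are exactly the children of certain vertices, called terminal. On the path to each terminal vertex one can mark successive vertices $v_1,\dots,v_k$, with $v_1$ the root and $v_k$ terminal, so that $n_i=n_{v_i}$, $\ell_i=\ell_{v_i}$ and $a_i=\ell_i\sqrt{n_i}$ satisfy
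\begin{equation}\label{eq:marks}
n_1\ge M\log\frac e{\ell_1},\qquad\sum_{i=1}^ka_i\ge M,\qquad n_{i+1}\ge2n_i\ \text{ and }\ a_i\le2\sum_{j>i}a_j\ \text{ for }i<k.
\end{equation}
\end{lemma}

Given such a sequence and $\eta\in(0,1/200]$, we write
\begin{equation}\label{eq:param}
\sigma_i=\frac{40\sqrt{n_i}}{\ell_i},\qquad d=\lfloor n_k/5\rfloor,\qquad r_j=\eta\,\ell_k\sqrt{\frac j{4n_k}}\quad(0\le j\le d).
\end{equation}
The choice of $\sigma_i$ comes from the inequality $q_\sigma(x)\le\pi(B(x,\rho))+e^{-\sigma^2\rho^2/2}$. For every integer $j\ge0$ it gives
\begin{equation}\label{eq:q}
\pi\big(B(x,32^{-j}\ell_i/10)\big)\le e^{-4(j+1)n_i}\quad\Longrightarrow\quad q_{64^j\sigma_i}(x)\le2e^{-4(j+1)n_i}.
\end{equation}

\begin{lemma}\label{lem:prop}
Assume (\ref{eq:marks}) with $M\ge100$. Let $f:(0,\infty)\to\mathbb C$ satisfy
\begin{equation}\label{eq:hyp}
\int(1\wedge\sigma^2)|f|\dd\nu\le1,\qquad\int_{\sigma_i}^\infty|f|\dd\nu\le e^{-n_i}\quad(1\le i\le k),
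\end{equation}
and one of the following two conditions:
\begin{itemize}
\item[(A)] $\int_{64^j\sigma_k}^\infty|f|\dd\nu\le e^{-(j+1)n_k}$ for all $j\ge0$, and $\int\sigma^{2l}f\dd\nu=0$ for $2\le2l\le d$;
\item[(B)] $\big|\int(1-e^{-\sigma^2r_j^2/2})f\dd\nu\big|\le e^{-n_k}$ for $1\le j\le d$.
\end{itemize}
Then, with $c_\eta>0$ depending only on $\eta$,
\[
\Big|\int(1-\cos s\sigma)\,f(\sigma)\dd\nu\Big|\le e^{-n_1/2}\qquad\text{for }|s|\le c_\eta M.
\]
\end{lemma}

\subsection{Convex sets}

Put $U_x(s)=\int(1-\cos s\sigma)F_\sigma(x)\dd\nu$. Convexity gives room both for a self-similar measure and for differentiation, and this leads to condition (A). Here we fix $\eta=1/200$.

\begin{proposition}\label{prop:convex}
Let $K_0$ be convex, not GB and of diameter at most $1$, and let $M\ge100$. There is a probability measure $\pi$ on $K_0$ with the following property. If $L$ is an infinite-dimensional convex set and $F$ is constant on $K_0+L$, then for every $z\in L$,
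\[
\int\sup_{|s|\le cM}|U_{x+z}(s)|\ \pi({\rm d}x)\le C\|\Phi\|\,e^{-M/2}.
\]
\end{proposition}

\begin{proof}
\emph{The measure.} Take the tree of Lemma \ref{lem:tree}. Descend from the root by choosing children uniformly, until a terminal vertex $v$ is reached. Then draw independent uniform children $y_0,y_1,\dots$ of $v$, and let $\pi$ be the law of $\frac{31}{32}\sum_{j\ge0}32^{-j}y_j$. This point lies in the convex hull of the children of $v$. Thus the support of $\pi$ is a disjoint union of compact pieces $S_v\subset K_0$.

Two sequences $(y_j)$ that first differ at index $j$ give points at distance at least
\[
32^{-j}\ell_v\Big(\frac{31}{128}-\frac1{16}\Big)>32^{-j}\frac{\ell_v}{10}.
\]
Together with (\ref{eq:sep}), this shows that each $x\in S_v$ satisfies the hypothesis of (\ref{eq:q}) for $j=0$ and all $i\le k$, and also for $i=k$ and all $j$. Since $\log64<5$, it follows that
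\begin{equation}\label{eq:poly}
\sup_{x\in S_v}q_\sigma(x)=O(\sigma^{-4d})\qquad\text{as }\sigma\to\infty.
\end{equation}
Apply Lemma \ref{lem:Schur} to $\Phi\,\Xi_z$, which replaces $F_\sigma(x)$ by $F_\sigma(x+z)$. For $\pi$-almost every $x$ with $I(x)>0$, the function $f(\sigma)=F_\sigma(x+z)/(CI(x))$ satisfies (\ref{eq:hyp}) and the first half of (A). Once the moments in (A) are shown to vanish, Lemma \ref{lem:prop} gives $|U_{x+z}(s)|\le CI(x)e^{-M/2}$ for $|s|\le cM$, and the result follows by integration.

\emph{The moments.} Let $A\subset S_v$ be a Borel set, and put
\[
\Theta(\sigma)=\int_A\Xi_x\,\pi({\rm d}x),\qquad G(z')=\int_AF(x+z')\,\pi({\rm d}x).
\]
We have $|\Theta|\le1$ and $\EE|\Theta|^4\le\EE|\Theta|^2\le\sup_Aq_\sigma$. By (\ref{eq:poly}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dom}
\int\sigma^j\,\|\Phi(\sigma)\|_{L^2(\PP)}\,\|\Theta(\sigma)\|_{L^4(\PP)}\dd\nu<\infty\qquad(1\le j\le d).
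\end{equation}
Now $G(z')-G(z)=\int\EE[\Phi\,\Theta\,(\Xi_{z'}-\Xi_z)]\dd\nu$. By (\ref{eq:dom}) and H\"older's inequality, $G$ is of class $C^d$ on finite-dimensional affine spaces and can be differentiated under the integral.

For every $N$, the set $L$ contains an $N$-dimensional simplex with vertex $z$, and $G$ is constant on it. Let $e_1,\dots,e_N$ be an orthonormal basis of its direction. By continuity, all derivatives of $G$ at $z$ of orders $1$ to $d$ in these directions vanish. Taking the $l$-th power of the Laplacian, with $2\le2l\le d$, we get
\[
\int\sigma^{2l}\ \EE\Big[\Phi\,\Theta\,\Xi_z\Big(\frac1N\sum_{i=1}^NW(e_i)^2\Big)^l\Big]\dd\nu=0.
\]
We let $N\to\infty$, as in the definition of L\'evy's Laplacian. The last factor tends to $1$ in $L^4(\PP)$, so (\ref{eq:dom}) yields
\[
\int_A\int\sigma^{2l}F_\sigma(x+z)\dd\nu\ \pi({\rm d}x)=0.
\]
Fubini's theorem applies by Lemma \ref{lem:Schur} and (\ref{eq:poly}). Since $A$ is arbitrary, the inner integral vanishes for $\pi$-almost every $x\in S_v$.
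\end{proof}

\begin{theorem}\label{th:convex}
Let $K\subset L^2$ be bounded, closed and convex. If $K$ is GB, then $\Det(K)=K$. Otherwise $\Det(K)$ is the closed affine hull of $K$.
\end{theorem}

\begin{proof}
The first case is Corollary \ref{cor:GB}. In the second case $K$ is infinite-dimensional, and we may assume that it contains $0$ and has diameter at most $1$. By (\ref{eq:dual}), we must show that any $F$ vanishing on $K$ vanishes on the closed span of $K$.

For $j\ge100$, let $\pi_j$ be given by Proposition \ref{prop:convex} with $K_0=2^{-j-1}K$ and $M=j$. Let the $\xi_j$ be independent with laws $\pi_j$, and put $\xi=\sum_j\xi_j\in\frac12K$. Fix $z\in\frac12K$. The point $z+\xi-\xi_j$ is independent of $\xi_j$ and lies in $L=(1-2^{-j-1})K$. Moreover $K_0+L=K$. Conditioning on this point, we obtain
\[
\EE\sup_{|s|\le cj}|U_{\xi+z}(s)|\le C\|\Phi\|\,e^{-j/2}.
\]
Letting $j\to\infty$ shows that $U_{\xi+z}\equiv0$ almost surely. By uniqueness in the L\'evy--Khintchine formula, $F_\sigma(\xi+z)=0$ for almost every $\sigma$.

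Fix a value of $\xi$ for which this holds for all $z$ in a countable dense subset of $\frac12K$. For almost every $\sigma$, continuity shows that $F_\sigma$ vanishes on the convex set $\xi+\frac12K$. The affine hull of this set is the span of $K$, and it is the union of the lines that meet the set in a nontrivial segment. By analyticity and continuity, $F_\sigma$ vanishes on the closed span of $K$. Hence so does $F$.
\end{proof}

\subsection{General sets}

An arbitrary set may be countable, and then offers no room for differentiation. We use instead small random displacements of the leaves of a tree, which lead to condition (B). For a map $\varphi$ with values in $L^2$, let $\|\varphi\|_{BL}$ be the larger of its uniform norm and its Lipschitz constant. By Kirszbraun's theorem, followed by projection onto a ball, a map defined on a subset of $L^2$ extends to $L^2$ with the same norm.

\begin{proposition}\label{prop:finite}
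For all $\eta,\varepsilon>0$ there is $M'$ with the following property. If $K\cup\{z\}$ has diameter at most $1$ and $w(K)\ge M'$, then there are a finite set $S\subset K$ and a map $\psi:S\to L^2$ such that
\[
\|\psi\|_{BL}\le40\eta,\qquad V\big(z\,|\,(\id+\psi)(S)\big)^{1/2}\le4\varepsilon.
\]
\end{proposition}

\begin{proof}
We may assume $z=0$ and $\eta\le1/200$. In this proof constants may depend on $\varepsilon$.

\emph{Step 1: a cut-off.} There are an integer $J\ge2$ and an even function $g\in C_c^\infty(\R)$ of integral $1$ such that $\chi(\sigma)=\int\cos(s\sigma)g(s)\dd s$ satisfies
\begin{equation}\label{eq:chi}
\|1-\chi\|_{L^2(\nu)}+\big\|\chi(\sigma)\,(2\sigma)^J/\sqrt{J!}\big\|_{L^2(\nu)}<\varepsilon.
\end{equation}
Indeed, first take $\chi$ even, smooth and compactly supported, with values in $[0,1]$ and equal to $1$ on a long interval around $0$. Then take $J$ large. Finally, truncate the Fourier transform of $\chi$ smoothly and renormalize. This preserves (\ref{eq:chi}), since both norms are continuous for the Schwartz topology on even functions with $\chi(0)=1$.

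Take the tree of Lemma \ref{lem:tree}, with $M$ large. Let $S$ be its set of leaves, and let $\pi(v)$ be the probability that the uniform descent visits the vertex $v$. The numbers $n_1$ and $\ell_1$ refer to the root and are common to all paths. In the Hilbert space $\mathcal E\oplus\mathbb C$, put
\[
\Psi(x)=(\Xi_x-1,\,1),\qquad\Psi_\chi(x)=(\chi\,\Xi_x-1,\,1).
\]
Both are bounded on $B(0,2)$.

\emph{Step 2: homotheties.} Let $\theta_j=j\eta\ell_1/J$ for $1\le j\le J$. Let $\beta_j$ be the Lagrange weights that compute the value at $1$ of a polynomial of degree less than $J$ from its values at the $\theta_j$. Then $\sum\beta_j=1$ and
\[
J|\beta_j|\le b_*:=J\,\big(J/(\eta\ell_1)\big)^J.
\]
For $\|y\|\le1$, the $J$-th derivative of $\theta\mapsto\Xi_{(1-\theta)y}$ has $L^2(\PP)$-norm at most $(2\sigma)^J\sqrt{J!}$. The integral form of the interpolation remainder gives
\[
\Big\|\sum_j\beta_j\,\Xi_{(1-\theta_j)y}-1\Big\|_{L^2(\PP)}\le\frac{(2\sigma)^J}{\sqrt{J!}}.
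\]
By (\ref{eq:chi}), the vector $\sum_j\beta_j\Psi_\chi((1-\theta_j)y)$ lies within $\varepsilon$ of $(0,1)$.

Give the children of the root independent uniform labels $j\in\{1,\dots,J\}$, inherited by their descendants. For a leaf $y$ with label $j$, put $\tilde y=(1-\theta_j)y$ and $b(y)=J\beta_j$. Then $\sum_y\pi(y)b(y)\Psi_\chi(\tilde y)$ is an average of $e^{4n_1}$ independent vectors of norm at most $Cb_*$, and its mean lies within $\varepsilon$ of $(0,1)$. We can therefore fix the labels so that
\begin{equation}\label{eq:step2}
\Big\|\sum_{y\in S}\pi(y)\,b(y)\,\Psi_\chi(\tilde y)-(0,1)\Big\|\le\varepsilon+Cb_*e^{-2n_1}.
\end{equation}
By (\ref{eq:sep}) and $\eta\le1/200$, two leaves whose paths split at $v$ still satisfy $\|\tilde y_1-\tilde y_2\|>\ell_v/10$. Hence the measure $\tilde\pi=\sum_y\pi(y)\delta_{\tilde y}$ satisfies the hypothesis of (\ref{eq:q}) at each $\tilde y$, for $j=0$ and all $i\le k$.

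\emph{Step 3: orthogonal displacements.} Let $(e_y)_{y\in S}$ be orthonormal vectors orthogonal to $S$. Fix a terminal vertex $v$, with the parameters (\ref{eq:param}) of its path. Give its children independent uniform labels $j(y)\in\{0,\dots,d\}$, and put $y'=\tilde y+r_{j(y)}e_y$. For $0\le j\le d$, summing over the children of $v$, let
\[
R_j=\frac1{N_v}\sum_yb(y)\Big[(d+1)\mathbf 1_{\{j(y)=j\}}\Psi(\tilde y+r_je_y)-\big(e^{-\sigma^2r_j^2/2}\,\Xi_{\tilde y}-1,\,1\big)\Big].
\]
The bracket is the sum of
\[
\big((d+1)\mathbf 1_{\{j(y)=j\}}-1\big)\Psi(\tilde y+r_je_y)\qquad\text{and}\qquad\Big(\Xi_{\tilde y}\,\big(\Xi_{r_je_y}-e^{-\sigma^2r_j^2/2}\big),\,0\Big).
\]
As $y$ varies, the first terms are independent and centred with respect to the labels. The second terms are bounded and pairwise orthogonal. So the mean of $\sum_j\|R_j\|^2$ is at most $Cb_*^2(d+1)^2e^{-4n_k}$. For $M$ large we can fix the labels, at every terminal vertex, so that
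\begin{equation}\label{eq:step3}
\|R_j\|\le b_*e^{-n_k}\qquad(0\le j\le d).
\end{equation}

Let $\psi(y)=y'-y$, so that $\|\psi(y)\|\le2\eta\ell_1$. Consider two leaves whose paths split at $v$; they are at distance at least $\ell_v/10$. If $v$ is the root, then $\|\psi(y_1)-\psi(y_2)\|\le4\eta\ell_v$. Otherwise they undergo the same homothety, and $\|\psi(y_1)-\psi(y_2)\|\le\eta\|y_1-y_2\|+2\eta\ell_v$. Hence $\|\psi\|_{BL}\le40\eta$.

\emph{Step 4: the prediction error.} Let $\|\Phi\|\le1$, and suppose that $F(y')=\zeta$ for all $y\in S$. Since $F(0)=0$, by (\ref{eq:dual}) we must prove $|\zeta|\le4\varepsilon$. We know that $|\zeta|\le\|y'\|^{p/2}\le2$. The functional
\[
\Lambda(Z,t)=\int\EE[\Phi Z]\dd\nu-\zeta t
\]
on $\mathcal E\oplus\mathbb C$ thus has norm at most $3$, and it vanishes on every $\Psi(y')$. For a terminal vertex $v$, let $f_v(\sigma)=N_v^{-1}\sum_yb(y)F_\sigma(\tilde y)$, the sum being over its children. Applying $\Lambda$ to $R_0$ and to $R_j-R_0$, we get from (\ref{eq:step3})
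\begin{equation}\label{eq:step4}
\Big|\frac1{N_v}\sum_yb(y)\Lambda\Psi(\tilde y)\Big|\le3b_*e^{-n_k},\qquad\Big|\int(1-e^{-\sigma^2r_j^2/2})f_v\dd\nu\Big|\le6b_*e^{-n_k}.
\end{equation}
Let $I$ be given by Lemma \ref{lem:Schur} for $\tilde\pi$, and let $A_v=Cb_*\big(1+N_v^{-1}\sum_yI(\tilde y)\big)$ with $C$ large enough. The sum of $\pi(v)A_v$ over terminal vertices is at most a constant times $b_*$. By (\ref{eq:tail}), (\ref{eq:q}) and (\ref{eq:step4}), the function $f_v/A_v$ satisfies (\ref{eq:hyp}) and (B).

For $M$ large, $[-c_\eta M,c_\eta M]$ contains the support of $g$. Integrating the conclusion of Lemma \ref{lem:prop} against $g$ gives
\[
\Big|\int(1-\chi)f_v\dd\nu\Big|\le CA_ve^{-n_1/2}.
\]
Since $\Lambda\Psi_\chi(x)=\Lambda\Psi(x)-\int(1-\chi)F_\sigma(x)\dd\nu$, this and the first bound in (\ref{eq:step4}) yield
\[
\Big|\sum_{y\in S}\pi(y)\,b(y)\,\Lambda\Psi_\chi(\tilde y)\Big|\le Cb_*e^{-n_1/2}.
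\]
As $\Lambda(0,1)=-\zeta$, comparison with (\ref{eq:step2}) gives $|\zeta|\le3\varepsilon+Cb_*e^{-n_1/2}$. Finally, (\ref{eq:marks}) gives
\[
b_*e^{-n_1/2}\le J\big(J/(\eta\ell_1)\big)^J(\ell_1/e)^{M/2},
\]
which tends to $0$ as $M\to\infty$, uniformly in $\ell_1\le1$.
\end{proof}

Let $\mathcal L$ be the set of maps $\varphi:L^2\to L^2$ with $\|\varphi\|_{BL}<1$. It is open in a Banach space, hence a Baire space. For $\varphi\in\mathcal L$, the set $K_\varphi=(\id+\varphi)(K)$ is a bi-Lipschitz copy of $K$. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\mathcal L$. It then holds for arbitrarily small $\varphi$.

\begin{theorem}\label{th:generic}
Let $K\subset L^2$ be bounded and closed. If $K$ is GB, then $\Det(K_\varphi)=K_\varphi$ for every $\varphi\in\mathcal L$. Otherwise $\Det(K_\varphi)=L^2$ for generic $\varphi\in\mathcal L$.
\end{theorem}

\begin{proof}
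By the Sudakov--Fernique comparison, $K_\varphi$ is GB if and only if $K$ is. The first case thus follows from Corollary \ref{cor:GB}.

Suppose that $K$ is not GB. For $z\in L^2$ and $\varepsilon>0$, the set $O=\{\varphi:V(z|K_\varphi)<\varepsilon\}$ is open, because the error of a finite predictor depends continuously on its points. It is also dense. Indeed, given $\varphi\in\mathcal L$, apply Proposition \ref{prop:finite} to a rescaled copy of $K_\varphi\cup\{z\}$. This gives $\psi:L^2\to L^2$, of arbitrarily small norm, such that $\varphi+\psi\circ(\id+\varphi)\in O$. It remains to intersect these sets over $\varepsilon=1/n$ and a dense sequence of points $z$, and to recall that $\Det(K_\varphi)$ is closed.
\end{proof}

\section{Metric entropy and local nondeterminism}

\subsection{Strong local nondeterminism}

A metric space is \emph{$\lambda$-doubling}, for $\lambda\ge2$, if each of its balls is covered by $\lambda$ balls of half the radius.

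\begin{theorem}\label{th:SLND}
If $K\subset L^2$ is $\lambda$-doubling, then for all $x\in K$ and $r>0$,
\begin{equation}\label{eq:SLND}
V\big(x\,|\,K\setminus B(x,r)\big)\ge c\,(\log\lambda)^{-p/2}\,r^p,
\end{equation}
and the dependence on $\lambda$ is optimal. If $K$ is bounded and not doubling, then SLND fails on $K_\varphi$ for generic $\varphi\in\mathcal L$.
\end{theorem}

\begin{proof}
Let $\omega(\rho)$ be the $L^2(\PP)$-norm of $\sup_{y\in K\cap B(x,\rho)}|W(y-x)|$. Splitting $K\setminus B(x,r)$ into dyadic annuli, Theorem \ref{th:lower} gives
\begin{equation}\label{eq:omega}
V\big(x\,|\,K\setminus B(x,r)\big)\ge c\,\Big(\sum_{j\ge0}\frac{\omega(2^{j+1}r)}{4^jr^2}\Big)^{-p}.
\end{equation}
If $K$ is $\lambda$-doubling, Dudley's bound gives $\omega(\rho)\le C\rho\sqrt{\log\lambda}$, and (\ref{eq:SLND}) follows. Optimality comes from Remark \ref{rem:sharp}, since $\log\lambda$ is of order $n$ for $\R^n$.

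Now let $K$ be bounded and not doubling. For $\varepsilon>0$, consider the maps $\varphi$ such that $V(z|S)<\varepsilon\,{\rm dist}(z,S)^p$ for some $z\in K_\varphi$ and some finite $S\subset K_\varphi$. They form an open set, and it suffices to prove that this set is dense.

Fix $\varphi\in\mathcal L$ and a small $\eta>0$. As $K_\varphi$ is not doubling, for each $N$ it contains $N+1$ points whose mutual distances lie in some interval $[\rho/4,\rho]$. Here $\rho$ is bounded independently of $N$. Rescale so that $\rho=1$, and call one of the points $z$. By Sudakov's minoration, the others form a set with $w\ge c\sqrt{\log N}$. For $N$ large, Proposition \ref{prop:finite} provides a subset $S$ of them and a map $\psi$ with $\|\psi\|_{BL}\le40\eta$, such that $V(z|(\id+\psi)(S))$ is as small as we wish. The set $(\id+\psi)(S)$ stays at distance at least $1/8$ from $z$. Setting $\psi(z)=0$ keeps the norm of $\psi$ at most $160\eta$. We extend $\psi$, scale back and compose, as in the proof of Theorem \ref{th:generic}.
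\end{proof}

\begin{remark}
The perturbation cannot be dispensed with in Theorems \ref{th:generic} and \ref{th:SLND}. An orthonormal sequence $(e_n)$ is neither GB nor doubling, but on it $\BB$ has the increments of an i.i.d.\ sequence. So SLND holds there, and $\{e_n:n\ge2\}$ does not determine $e_1$.
\end{remark}

\subsection{Small deviations}

For compact $K$, let $N(K,\delta)$ be the least number of balls of radius $\delta$ needed to cover $K$. Put
\[
\phi_K(\varepsilon)=-\log\PP\Big(\sup_{x\in K}|\BB_x|\le\varepsilon\Big)
\]
for a separable version of $\BB$. We write $\asymp$ for equivalence up to constants.

\begin{theorem}\label{th:small}
Let $K\subset L^2$ be compact.
\begin{enumerate}
\item If $K$ is $\lambda$-doubling, then $\phi_K(\varepsilon)\ge c_{p,\lambda}\big(N(K,\varepsilon^{2/p})-1\big)$ for all $\varepsilon>0$.
\item In general, if $N=N(K,\delta)\ge2$, then $\phi_K\big(\delta^{p/2}(\log N)^{-p/4}\big)\ge cN$.
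\item Let $N(K,\delta)\asymp\delta^{-D}$ as $\delta\to0$, with $D>0$. Then for small $\varepsilon$, with constants depending also on $K$,
\begin{equation}\label{eq:range}
c\,\varepsilon^{-2D/p}\,\big(\log(1/\varepsilon)\big)^{-D/2}\le\phi_K(\varepsilon)\le C\,\varepsilon^{-2D/p}.
\end{equation}
The order on the right is attained whenever $K$ is doubling. For every $D$, the order on the left is attained by some such $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the conditioning argument of Monrad and Rootz\'en \cite{Monrad}. The set $K$ contains $N=N(K,\delta)$ points $x_1,\dots,x_N$ at mutual distances at least $\delta$. Let $Z_i=\BB_{x_i}-\BB_{x_1}$. Given $Z_2,\dots,Z_{i-1}$, the variable $Z_i$ is Gaussian with variance $V(x_i|\{x_1,\dots,x_{i-1}\})$. If these variances are at least $c_0\varepsilon^2$, each event $|Z_i|\le2\varepsilon$ has conditional probability at most $e^{-c_1}$, with $c_1>0$ depending only on $c_0$. Then $\phi_K(\varepsilon)\ge c_1(N-1)$.

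The first point follows from (\ref{eq:SLND}) applied to $K$. The second follows from (\ref{eq:SLND}) applied to $\{x_1,\dots,x_N\}$, which is $N$-doubling. Taking $\delta$ equal to a large multiple of $\varepsilon^{2/p}\sqrt{\log(1/\varepsilon)}$ gives the left side of (\ref{eq:range}).

The right side is Talagrand's bound \cite[Lemma 2.2]{Talagrand95}, applied on $K\cup\{0\}$. It states in particular that a Gaussian process whose canonical covering numbers are $O(\varepsilon^{-\alpha})$ has oscillation at most $\varepsilon$ with probability at least $\exp(-C\varepsilon^{-\alpha})$. For doubling sets it matches the first point. The example attaining the left side is in Appendix \ref{app:ex}.
\end{proof}

\section{Applications to metric, set-indexed and function-indexed processes}

Theorem \ref{th:SLND} requires no group action or spectral density, and it has an intrinsic form.

\begin{corollary}
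Let $(E,\rho)$ be a doubling metric space such that $\rho^\beta$ is conditionally negative definite for some $\beta>0$. Let $0<\alpha<\beta$, and let $X$ be the centred Gaussian process with $X_o=0$ at some point $o$ and $\EE(X_s-X_t)^2=\rho(s,t)^\alpha$. There is $c>0$ such that
\[
{\rm Var}\big(X_t\,\big|\,X_s,\ \rho(s,t)\ge r\big)\ge c\,r^\alpha\qquad\text{whenever }0<r\le\rho(o,t).
\]
\end{corollary}

\begin{proof}
By \cite{Schoenberg}, $(E,\rho^{\beta/2})$ embeds isometrically in $L^2$ with $o$ sent to $0$. The image is doubling, and $X$ has the law of $\BB$ on it, with $p=2\alpha/\beta$.
\end{proof}

With $\rho(A,A')=m(A\bigtriangleup A')$ and $\beta=1$, this gives SLND for the set-indexed fBm of \cite{HM}, for $h<1/2$, on every doubling collection. For collections with at most polynomial entropy, such as Vapnik--Chervonenkis classes under a finite measure, Dudley's bound and (\ref{eq:omega}) give SLND up to a factor $(\log(1/r))^{-2h}$. The rectangles $[0,t]$ with $t\in[1/2,1]^n$ form a doubling collection. The small ball estimate of \cite{Richard2} for the multiparameter fBm, which was derived from \cite[Theorem 4.6]{Richard}, therefore remains valid by Theorem \ref{th:small}.

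\vspace{0.2cm}

For classes of functions, take coordinates in an orthonormal basis of $L^2$ and a bounded sequence $a_n>0$. Let the $g_n$ be independent standard normal variables. The supremum of $W$ over the ellipsoid $\{\sum x_n^2/a_n^2\le1\}$ is $(\sum a_n^2g_n^2)^{1/2}$. By Theorem \ref{th:convex}, this ellipsoid determines $\BB$ on $L^2$ if and only if $\sum a_n^2=\infty$. In the same way, a compact box $\{|x_n|\le a_n\}$ determines $\BB$ on $L^2$ if and only if $\sum a_n=\infty$.

In particular, the unit ball of the Sobolev space $H^s$ of the $n$-dimensional torus determines the whole field when $0<s\le n/2$. When $s>n/2$, it determines no value outside itself.

\appendix

\section{Proof of Lemma \ref{lem:tree}}\label{app:tree}

\emph{A tree with heavy branches.} We first show that each finite set $E$ of diameter at most $1$ contains a tree all of whose branches satisfy
\begin{equation}\label{eq:heavy}
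\sum_v\ell_v\sqrt{n_v}\ge c\,w(E)-C.
\end{equation}
This belongs to the theory of Fernique and Talagrand \cite{Talagrand87}; we give a proof in the form needed here.

Set $\tau_j=0$ on $E$ when $4^{-j}$ is less than the smallest distance in $E$. For smaller $j$, define downwards
\[
\tau_j(x)=\max_S\Big\{4^{-j}\sqrt{\log|S|}+\min_{y\in S}\tau_{j+2}(y)\Big\}.
\]
Here $S$ runs over the nonempty subsets of $E$ that lie within $4^{-j}$ of $x$ and have mutual distances at least $4^{-j-1}$. Using maximizers as sets of children, we get a tree with root $x$ and root scale $4^{-j}$, each branch of which has $\sum\ell_v\sqrt{\log N_v}\ge\tau_j(x)$. It remains to bound $w(E)$ in terms of $\tau_0$ and $\tau_1$.

We build nested partitions of $E$, in which each cell of level $j$ lies within $4^{-j}$ of one of its points, called its centre. At level $0$ the only cell is $E$. To split a cell of level $j$, choose points $y_1,y_2,\dots$ successively, with $y_i$ maximizing $\tau_{j+2}$ over the part not yet removed. After choosing $y_i$, remove the remaining points within $4^{-j-1}$ of it. They form the subcell of rank $i$, with centre $y_i$.

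Follow a point of $E$ through its cells, with centres $x_0,x_1,\dots$, and let $i_j$ be the rank of its cell of level $j+1$. The set $\{y_1,\dots,y_{i_j}\}$ is admissible in the definition of $\tau_j(x_j)$. The minimum of $\tau_{j+2}$ on it is $\tau_{j+2}(x_{j+1})$, which is at least $\tau_{j+2}(x_{j+2})$. Hence $\tau_j(x_j)\ge4^{-j}\sqrt{\log i_j}+\tau_{j+2}(x_{j+2})$, and
\[
\sum_j4^{-j}\sqrt{\log i_j}\le\tau_0(x_0)+\tau_1(x_1).
\]
Give the cell with ranks $i_0,\dots,i_j$ the weight $\prod_{l\le j}(4i_l^2)^{-1}$. These weights sum to at most $1$ over all cells and levels. By a union bound, with probability at least $1-e^{-u^2/2}$, all the links satisfy
\[
W(x_{j+1}-x_j)\le4^{-j}\Big(u+\sum_{l\le j}\sqrt{2\log(4i_l^2)}\Big).
\]
Summing over $j$ and integrating in $u$ gives $w(E)\le C(1+\max\tau_0+\max\tau_1)$. This proves (\ref{eq:heavy}).

\emph{Choice of the root.} Apply (\ref{eq:heavy}) to a finite $E\subset K$ with $w(E)\ge M'/2$. On any branch, the vertices with $n_v<M\log(e/\ell_v)$ contribute at most $C\sqrt M$ to the sum. Follow any branch to the first vertex with $n_v\ge M\log(e/\ell_v)$, and keep only the subtree rooted there. For $M'$ large, this vertex exists and every branch of the subtree has sum at least $4M$.

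\emph{Marking and stopping.} Mark the root. Going down, mark a vertex when its $n_v$ is at least twice that of its last marked ancestor. The unmarked vertices between $v_i$ and the next mark (or the end of the branch) contribute at most $\sqrt2\,a_i/15$. So the marked vertices contribute at least $2M$ on every branch.

Declare terminal the first marked vertex $v_k$ with $\sum_{j<k}a_j+2a_k\ge2M$, and delete everything below its children. This rule depends only on the path to $v_k$. Clearly $\sum_{j\le k}a_j\ge M$. For $i<k$,
\[
\sum_{j<i}a_j+2a_i<2M\le\sum_{j<k}a_j+2a_k,
\]
which gives $a_i\le2\sum_{j>i}a_j$.\qed

\section{Proof of Lemma \ref{lem:prop}}\label{app:prop}

Let $U(s)=\int(1-\cos s\sigma)f\dd\nu$, an even function. Put
\[
\delta=\min(e^{-7}/6,\ \eta/8),\qquad\alpha_i=\delta n_i/\sigma_i=\delta a_i/40,\qquad d_i=\lfloor n_i/5\rfloor\ge n_i/6.
\]
Since $\sigma_i\ge1$, (\ref{eq:hyp}) and the choice of $\delta$ give
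\begin{equation}\label{eq:Taylor}
\int_0^{\sigma_i}\sigma^{d_i}|f|\dd\nu\le\sigma_i^{d_i},\qquad\frac{(\sigma_i\alpha_i)^{d_i}}{d_i!}\le(6e\delta)^{d_i}\le e^{-n_i}.
\end{equation}
We prove by downward induction on $i$ that
\begin{equation}\label{eq:ind}
|U(s)|\le e^{-n_i/2}\qquad\text{for }|s|\le\sum_{j\ge i}\alpha_j.
\end{equation}
The case $i=1$ is the lemma, with $c_\eta=\delta/40$. Write $n=n_k$.

\emph{The case $i=k$ under (A).} We have $64^de^{-n}\le1/2$, so
\[
\int\sigma^d|f|\dd\nu\le\sigma_k^d\Big(1+\sum_{j\ge0}(64^de^{-n})^{j+1}\Big)\le2\sigma_k^d.
\]
Thus $|U^{(d)}|\le2\sigma_k^d$, and all derivatives of lower order vanish at $0$. Taylor's formula and (\ref{eq:Taylor}) give $|U|\le2e^{-n}$ on $[-\alpha_k,\alpha_k]$.

\emph{The case $i=k$ under (B).} Let $t=r_1^2/2$ and $y=1-e^{-t\sigma^2}$. Fix $|s|\le\alpha_k$. By (\ref{eq:param}),
\[
t\sigma_k^2=200\eta^2\le1/200,\qquad|s|/\sqrt t\le n/100.
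\]
The function $1-\cos s\sigma=1-\cos\big(s\sqrt{-t^{-1}\log(1-y)}\big)$ is holomorphic in $y$ on the unit disc and vanishes at $0$. By Cauchy's estimate on $|y|=1/2$, its $l$-th Taylor coefficient has modulus at most $2^le^{n/100}$. Let $P(y)$ be its Taylor polynomial of degree $d$. Expanding the powers of $y$, we can write
\[
P(y)=\sum_{j=1}^db_j\big(1-e^{-\sigma^2r_j^2/2}\big),\qquad\sum_j|b_j|\le2\cdot4^de^{n/100}.
\]
For $\sigma<\sigma_k$ we have $2y\le\min(1/100,\sigma^2)$, whence
\[
|1-\cos s\sigma-P(y)|\le2e^{n/100}\,100^{-d}\,(1\wedge\sigma^2).
\]
For $\sigma\ge\sigma_k$ the left side is at most $2+\sum|b_j|$. Using (B) and (\ref{eq:hyp}), and then $n/6\le d\le n/5$ with $n\ge100$, we obtain
\[
|U(s)|\le2e^{n/100}\big(100^{-d}+(2\cdot4^d+1)e^{-n}\big)\le e^{-n/2}.
\]

\emph{The induction step.} Let $i<k$ and $\tau=\sum_{j>i}\alpha_j$. By (\ref{eq:marks}), $\alpha_i\le2\tau$ and $n_{i+1}\ge2n_i$. The induction hypothesis therefore gives $|U|\le e^{-n_i}$ on $[\tau-\alpha_i,\tau]$.

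Let $U_1$ be the part of $U$ coming from $\sigma<\sigma_i$, so that $|U-U_1|\le2e^{-n_i}$. Let $P$ be the Taylor polynomial of $U_1$ at $\tau$ of degree $d_i-1$. By (\ref{eq:Taylor}), $|U-P|\le3e^{-n_i}$ on $[\tau-\alpha_i,\tau+\alpha_i]$. In particular $|P|\le4e^{-n_i}$ on the left half of this interval.

By Bernstein's growth inequality, a complex polynomial of degree at most $d_i$ that is bounded by $1$ on $[-1,1]$ is bounded by $(3+\sqrt8)^{d_i}\le6^{d_i}$ on $[1,3]$. On the right half of the interval we get
\[
|U|\le(4\cdot6^{n_i/5}+3)\,e^{-n_i}\le e^{-n_i/2}.
\]
Since $U$ is even, this proves (\ref{eq:ind}).\qed

\section{A set with exceptional small deviations}\label{app:ex}

Constants here may depend on $p$ and $D$. By a volume argument, there is an integer $A$ such that the unit sphere of $\R^{Ak}\subset L^2$ contains a $\frac12$-separated set $S_k$ of $\lceil2^{kD}\rceil$ points, for every $k\ge1$. The compact set
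\[
K=\{0\}\cup\bigcup_{k\ge1}2^{-k}S_k
\]
satisfies $N(K,\delta)\asymp\delta^{-D}$. By monotonicity of $\phi_K$, it suffices to prove that for all large integers $k_0$,
\begin{equation}\label{eq:goal}
\phi_K(\varepsilon)\le C2^{k_0D},\qquad\text{where }\varepsilon=2^{-k_0p/2}k_0^{-p/4}.
\end{equation}

The Gaussian correlation inequality \cite{Royen} states that symmetric convex events are nonnegatively correlated under a centred Gaussian law. Hence $\phi_K\le\sum_k\phi_{2^{-k}S_k}$. Let $H(t)=-\log\PP(|g|\le t)$ for a standard normal $g$. Then $H(t)\le C\log(2/t)$ for $t\le1$, and $H(t)\le Ce^{-t^2/2}$ for $t\ge1$.

For $k>3k_0/2$, the same inequality gives
\[
\phi_{2^{-k}S_k}(\varepsilon)\le|S_k|\,H(\varepsilon2^{kp/2})\le|S_k|\,H(2^{kp/6}k^{-p/4}).
\]
These terms have a bounded sum.

Let $k\le3k_0/2$. For unit vectors $u,v$, the covariance of $\BB$ at $2^{-k}u$ and $2^{-k}v$ is
\[
2^{-kp}\Big(1-2^{p/2-1}\big(1-\langle u,v\rangle\big)^{p/2}\Big)=2^{-kp}\sum_{j\ge0}c_j\langle u,v\rangle^j.
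\]
Here $c_j\ge0$, $\sum c_j=1$ and $\sum_{j>t}c_j\le Ct^{-p/2}$. Choose $\beta>0$ so small that the polynomials of degree at most $\beta k$ in $Ak$ variables form a space of dimension $R\le2^{kD/2}$. Splitting the series at $\beta k$, we write $\BB$ on $2^{-k}S_k$, in law, as an independent sum $Y+Z$.

The process $Y$ is a linear function of $R$ independent standard normal variables, and has variance at most $1$. So
\[
-\log\PP(\sup|Y|\le\varepsilon/2)\le R\,H\big(\varepsilon/(2\sqrt R)\big)\le Ck_02^{kD/2}.
\]
The process $Z$ has variance at most $C2^{-kp}k^{-p/2}$, so the correlation inequality gives
\[
-\log\PP(\sup|Z|\le\varepsilon/2)\le|S_k|\,H\big(c\,2^{(k-k_0)p/2}(k/k_0)^{p/4}\big).
\]
Over $k\le3k_0/2$, the first bounds sum to $O(k_02^{3k_0D/4})$ and the second to $O(2^{k_0D})$. This proves (\ref{eq:goal}).\qed

\end{document}
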